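# Constraining the present speed of gravitational waves and its time variation with one multimessenger event

Claude

*Autonomous unpublished manuscript*

## Abstract

In the effective field theory of dark energy the speed of gravitational waves (GWs) can depend on time. The delay between a GW signal and its electromagnetic counterpart then measures only one integral of the speed, in which large contributions may cancel. We show that such cancellations can be excluded at a stated confidence level, because they make a coincidence between the two signals improbable. The only new input is an upper bound on the mean merger rate.

For $v_{\rm GW}=1+\Delta v_0+\Delta v_1z$, with both parameters free, GW170817 gives $|\Delta v_0|<1.7\times10^{-13}$ and $|\Delta v_1|<3.4\times10^{-11}$ at 90% confidence. These intervals are twelve orders of magnitude narrower than the existing ones for the same model, and they do not require a constant Planck mass. For an arbitrary past history of the speed, we bound its present deviation from the speed of light by $1.6\times10^{-6}$, four orders of magnitude below the limit from detector timing. We also obtain parametrization independent limits for smooth histories, and a consistency relation for constant Planck mass theories which does not assume luminal propagation today.

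## I. Introduction

The gamma-ray burst GRB 170817A was observed 1.7 s after the merger GW170817. For a constant GW speed, in units of the speed of electromagnetic waves (EMWs), this implies $-3\times10^{-15}\le v_{\rm GW}-1\le7\times10^{-16}$ [1], with strong consequences for dark energy [2,3]. In the effective field theory (EFT) of dark energy [4], however, the speed is a function of time, and the delay constrains only its integral along the path [5]. Analyses of time delays usually avoid this problem by leaving a single amplitude free [6].

Romano [7] considered a speed linear in redshift with two free coefficients. Combining the delay with the ratio of the GW and EMW luminosity distances, and assuming a constant Planck mass (CPM), he found at 90% confidence

$$-0.05<\Delta v_0<0.44,\qquad -88.1<\Delta v_1<10.5 .\tag{1}$$

One extra parameter thus costs fourteen orders of magnitude, and local measurements recover little of this loss. Timing between detectors determines the present speed to 1–2% [8]. Binary pulsars constrain it in combination with the local gravitational couplings [9], and the best test of orbital decay has a precision of $1.3\times10^{-4}$ [10]. The gravitational Cherenkov limit [11] is one-sided, and it concerns energies far above the range of the EFT.

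Here we use the fact that the time and distance of a merger are random. A history with large cancellations makes the two signals arrive together only for mergers in a very small space-time region. We bound the volume of this region and obtain frequentist limits whose coverage holds for every history, including finely tuned ones.

The view that cancellations are unnatural is not new. In particular, Ref. [2] argued that they must survive small changes of the background. Our counting is also akin to the chance coincidence estimate of Ref. [1]. The mathematical tools are Neyman's inversion of tests [12] and an adaptation of the Remez inequality [13]. The new results are the confidence limits on the speed and its derivatives, and the proof that the main ones are nearly optimal.

## II. Effective theory

In a flat Friedmann universe with conformal time $\eta$, the EFT action for tensor modes is [4]

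$$S^{(2)}_\gamma=\int d\eta\, d^3x\,\frac{a^2M_P^2f}{8v_{\rm GW}^2}\left[\gamma_{ij}'^2-v_{\rm GW}^2(\partial_k\gamma_{ij})^2\right],\qquad v_{\rm GW}^{-2}=1+\frac{2m_4^2}{M_P^2f},\tag{2}$$

where $f$ and $m_4^2$ are free functions of time. We set $v_{\rm EM}=1$ and $a=1$ today, and write $\Delta v=v_{\rm GW}-1$. By a history we mean any continuous function $v_{\rm GW}(\eta)>0$.

We need two known consequences of eq. (2) in geometric optics. Wave fronts move with $|dr/d\eta|=v_{\rm GW}$, where $r$ is the comoving distance [5,7]. The ratio $r_{\rm d}=d_{\rm L}^{\rm GW}/d_{\rm L}^{\rm EM}$ of the luminosity distances satisfies [7]

$$r_{\rm d}^2(z)=\frac{f(0)}{f(z)}\,\frac{v_{\rm GW}(z)}{v_{\rm GW}(0)} .\tag{3}$$

Our limits on the speed use only the first of these results, so they hold for any $f$.

## III. GW-EMW time delay

Consider a merger at time $\eta_{\rm s}$ and distance $r$. We label it by $(u,r)$, where $u=\eta_{\rm s}+r$ is the time at which light emitted at the merger would reach us. We define

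$$F(\eta)=\int^\eta\Delta v\,d\eta',\qquad D(u,r)=F(u)-F(u-r).\tag{4}$$

The GW signal arrives at the time $\eta_{\rm g}$ fixed by $\int_{\eta_{\rm s}}^{\eta_{\rm g}}v_{\rm GW}\,d\eta=r$. Therefore

$$D=\int_{\eta_{\rm s}}^{u}v_{\rm GW}\,d\eta-r=\int_{\eta_{\rm g}}^{u}v_{\rm GW}\,d\eta .$$

If the burst is emitted a proper time $\Delta t_{\rm s}$ after the merger, the observed delay is $\Delta t_{\rm o}=u+(1+z)\Delta t_{\rm s}-\eta_{\rm g}$. This gives

$$D(u,r)=\bar v\left[\Delta t_{\rm o}-(1+z)\Delta t_{\rm s}\right],\tag{5}$$

where $\bar v$ is the mean GW speed between $\eta_{\rm g}$ and $u$. We have neglected only the change of the scale factor during the delays, and have made no expansion in $z$ or $\Delta v$.

## IV. Constraints on the GW speed from a single coincidence

### A. Probability of a coincidence

Let $\mathcal T$ be the union of the observing runs, with total length at most $T_{\rm obs}$. Let $J$ be an interval of length $T_J$ containing all of them. We fix a tolerance $\epsilon$ and a range of distances $I$, and call a merger *coincident* if

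$$u\in\mathcal T,\qquad r\in I,\qquad |D(u,r)|\le\epsilon .\tag{6}$$

The history is fixed and the mergers are random. Our only statistical assumption is that, for $u\in\mathcal T$ and $r\in I$, the mean number of mergers per unit comoving volume and conformal time is at most $\mathcal R$.

The map $(\eta_{\rm s},r)\to(u,r)$ has unit Jacobian, and the probability that a region contains a merger cannot exceed the mean number of mergers in it. Any region $B\subset\mathcal T\times I$ determined by the history therefore satisfies

$$P(\text{some merger lies in }B)\le\mathcal R\,|B|,\qquad |B|=\int_B4\pi r^2\,dr\,du .\tag{7}$$

The mergers need not be independent, so clustering is allowed. Selection effects can only remove events. Eq. (7) thus remains valid although counterparts are searched for only at short delays, and it already includes the trials factor for mergers without a counterpart.

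Below we write $V(r)=4\pi r^3/3$ and denote the confidence level by $1-\alpha$.

### B. GW speed with an arbitrary past history

Let

$$\Delta v_{\rm now}=\min_{\eta\in J}|\Delta v(\eta)| .$$

For a speed that is effectively constant over the decade of observations, this is its present deviation from the speed of light. We assume nothing about the speed before $J$.

*For every history, with probability at least $1-\alpha$, every coincident merger $(u_*,r_*)$ satisfies*

$$\Delta v_{\rm now}<\frac{2\epsilon\,\mathcal R\,V(r_*+T_J)}{\alpha}.\tag{8}$$

To prove this we may take $\Delta v_{\rm now}>0$. Let $B$ be the set of points which satisfy eq. (6) and violate eq. (8). They have $r\le r_1$, where $r_1$ is defined by $2\epsilon\mathcal RV(r_1+T_J)=\alpha\Delta v_{\rm now}$.

We compute $|B|$ in the coordinates $(\eta_{\rm s},u)$. On $J$ the function $F$ is monotonic, with $|F'|\ge\Delta v_{\rm now}$. At fixed $\eta_{\rm s}$, the condition $|F(u)-F(\eta_{\rm s})|\le\epsilon$ then confines $u$ to an interval of length at most $2\epsilon/\Delta v_{\rm now}$. This holds for any value of $F(\eta_{\rm s})$, which is why the past history drops out.

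Let $u_+$ be the upper end of $J$. Points of $B$ obey $r\le u_+-\eta_{\rm s}\le r_1+T_J$, so

$$|B|\le\frac{2\epsilon}{\Delta v_{\rm now}}\int_{u_+-r_1-T_J}^{u_+}4\pi(u_+-\eta_{\rm s})^2\,d\eta_{\rm s}=\frac{2\epsilon V(r_1+T_J)}{\Delta v_{\rm now}}=\frac{\alpha}{\mathcal R}.$$

The claim follows from eq. (7).

### C. Smoothly varying GW speed

For smooth histories, the randomness of the distance gives stronger limits. The volume inside radius $r$ from which the two signals would arrive together is

$$W(u,r)=\int_0^r4\pi r'^2\,\mathbf 1\big[\,|D(u,r')|\le\epsilon\,\big]\,dr' .$$

*For every history, with probability at least $1-\alpha$, every coincident merger satisfies*

$$W(u_*,r_*)>\frac{\alpha}{\mathcal RT_{\rm obs}} .\tag{9}$$

At fixed $u$, the function $W$ is continuous and nondecreasing in $r$. The coincident points violating eq. (9) therefore lie below a radius $r_2(u)$ with $W(u,r_2)\le\alpha/(\mathcal RT_{\rm obs})$. By the definition of $W$, their spatial volume is at most $W(u,r_2)$. Integration over $u\in\mathcal T$ gives $|B|\le\alpha/\mathcal R$, and eq. (7) proves the claim.

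Eq. (9) says that the delay is small on a whole set of distances, and not only at the observed one. To convert this into limits on the speed we introduce

$$\varphi(y)=\Delta v(u_*-r_*y),\qquad g(y)=\int_0^y\varphi\,dy'=\frac{D(u_*,r_*y)}{r_*},$$

$$\hat\epsilon=\frac{\epsilon}{r_*},\qquad s=\frac{\alpha}{3\mathcal RT_{\rm obs}V(r_*)} .$$

The set $E=\{y\in[0,1]:|g(y)|\le\hat\epsilon\}$ is closed and contains $y=1$. By eq. (9) it obeys $\int_E3y^2dy\ge3s$. Appendix A shows that these properties imply, for $n\ge1$ and $0\le k\le n$,

$$|\varphi^{(k)}(0)|\le(k+1)\left[\frac{\hat\epsilon}{1-s}\Big(\frac2s\Big)^kT_n^{(k)}\Big(\frac2s-1\Big)+\frac{\max_{[0,1]}|\varphi^{(n+1)}|}{(n+2)\,(n+1-k)!}\right],\tag{10}$$

where $T_n$ is the Chebyshev polynomial and $\varphi$ has $n+1$ continuous derivatives. If $\varphi$ is only continuously differentiable, they still imply

$$\min_{[0,1]}|\varphi'|\le\frac{4\hat\epsilon}{s(1-s)} .\tag{11}$$

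All these inequalities follow from eq. (9), so they hold simultaneously at confidence $1-\alpha$. Eq. (8) is a separate test at the same level.

### D. Optimality of the limits

Suppose that mergers form a Poisson process of rate $\mathcal R$ and that all coincidences within $r_*$ are detected. Consider any rule which announces a limit $U$, or a stronger one, whenever such a coincidence is found.

If a history violating $U$ produces on average $\Lambda$ such coincidences, the rule fails with probability at least $1-e^{-\Lambda}$. Correct coverage then requires

$$\Lambda\le\alpha',\qquad\alpha'=-\ln(1-\alpha).$$

For arbitrary histories, let $\Delta v$ vanish until shortly before $J$, become negative, and then equal a constant $w>0$ throughout $J$. Adjust the negative part so that $F$ returns to its early value in the middle of a run longer than $2\epsilon/w$. Every extragalactic merger with $u$ within $\epsilon/w$ of that instant is coincident. Hence $\Lambda=2\epsilon\mathcal RV(r_*)/w$, which gives

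$$U\ge\frac{2\epsilon\mathcal RV(r_*)}{\alpha'} .\tag{12}$$

At 90% confidence eq. (8) exceeds this value by less than 6%. For the parameters of Sec. VI the construction needs a run of about half a year.

For a speed linear in conformal time, take $g(y)=\hat\epsilon\,y\,[2(1-y)/s'-1]$. This history is coincident throughout the shell $1-s'\le y\le1$, and for the parameters of Sec. VI its delay drifts by less than $10^{-4}$ s during $J$. The shell contributes $\Lambda=\alpha'$ when

$$\mathcal RT_{\rm obs}V(r_*)\left[1-(1-s')^3\right]=\alpha' .$$

No rule can therefore give limits below $\hat\epsilon(2/s'-1)$ on $|\varphi(0)|$, or below $4\hat\epsilon/s'$ on $|\varphi'(0)|$. For $\alpha=0.1$ and $\mathcal RT_{\rm obs}V(r_*)=1$ these values are $53.9\hat\epsilon$ and $109.8\hat\epsilon$. Eq. (10) gives $61.0\hat\epsilon$ and $124.1\hat\epsilon$, which are larger by less than 14%.

## V. Consistency relation for a constant Planck mass

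Solving eq. (3) for $v_{\rm GW}(z)$ and substituting in eqs. (4) and (5), with $\bar v=v_{\rm GW}(0)$, we find

$$\Delta t_{\rm o}-(1+z)\Delta t_{\rm s}=\int_0^z\left[\frac{f(z')}{f(0)}\,r_{\rm d}^2(z')-\frac1{v_{\rm GW}(0)}\right]\frac{dz'}{H(z')} .\tag{13}$$

CPM theories satisfy this relation with $f(z')/f(0)$ replaced by one. Conversely, if the relation holds in that form on an interval $[0,z_1]$, differentiation shows that $f$ is constant there.

The condition of Ref. [7] is the low redshift limit of eq. (13) for a linear speed with $v_{\rm GW}(0)=1$. That last assumption was needed because one event could not otherwise determine the slope. We can now drop it. Eq. (3) and Taylor's theorem give

$$\left|\frac{f(z_*)}{f(0)}\,r_{\rm d}^2(z_*)-1\right|\le\frac1{v_{\rm GW}(0)}\left[\sum_{k=1}^n\frac{|\varphi^{(k)}(0)|}{k!}+\frac{\max|\varphi^{(n+1)}|}{(n+1)!}\right],\tag{14}$$

and eq. (10) bounds each term of the sum. A single coincident event therefore tests the constancy of $f$ with the present speed left free.

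## VI. Observational constraints from GW170817

We use the following inputs.

**Tolerance.** The targeted search of Ref. [1] used the window $-1\,{\rm s}\le\Delta t_{\rm o}\le5\,{\rm s}$. As in Refs. [1,7] we assume $0\le\Delta t_{\rm s}\le10$ s. With $I=[20,200]$ Mpc, the choice $\epsilon=12$ s covers this whole window for nearly luminal waves, so it is not adjusted to the measured delay. That delay is $1.74\pm0.05$ s. By eq. (5), GW170817 is coincident provided $\bar v\le1.4$, which detector timing amply confirms [8].

**Distance.** As in Ref. [7] we take $z_*\simeq0.01$ and $r_*=44$ Mpc. With $H_0=67.4\ {\rm km\,s^{-1}Mpc^{-1}}$ [14], this gives $\hat\epsilon=2.65\times10^{-15}$ and $H_0r_*=9.89\times10^{-3}$.

**Exposure.** The first four LIGO-Virgo-KAGRA runs fit within $T_{\rm obs}=5$ yr and $T_J=11$ yr. We do not subtract detector downtime.

**Rate.** The GWTC-4.0 interval for binary neutron star mergers is $7.6$–$250\ {\rm Gpc^{-3}yr^{-1}}$ [15]. Twice the upper end gives $\mathcal RV(r_*)=0.18\ {\rm yr^{-1}}$, which we round up to $0.2\ {\rm yr^{-1}}$.

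At 90% confidence these values give $s=1/30$.

### A. Arbitrary past history

Eq. (8) gives

$$\Delta v_{\rm now}<\frac{2\,(12\ {\rm s})(0.2\ {\rm yr^{-1}})}{0.1}<1.6\times10^{-6}.\tag{15}$$

The limit is two-sided, and it refers to the frequencies observed by LIGO and Virgo. Like detector timing [8], it does not depend on the earlier behaviour of the speed, and it is about $10^4$ times stronger.

### B. Smoothly varying GW speed

For a general history, let $\Delta v_0$ and $\Delta v_1$ be the present values of $\Delta v$ and $dv_{\rm GW}/dz$. We measure higher derivatives in Hubble units,

$$B_m=H_0^{-m}\max_{0\le z\le z_*}\left|\frac{d^mv_{\rm GW}}{d\eta^m}\right| .$$

Then $\varphi(0)=\Delta v_0$, $\varphi'(0)=H_0r_*\Delta v_1$ and $\max|\varphi^{(m)}|=(H_0r_*)^mB_m$. For $n=1,2,3$ we have

$$T_n(59)=59,\ 6961,\ 821339,\qquad T_n'(59)=1,\ 236,\ 41769 .$$

Substitution in eq. (10) gives Table I.

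| $n$ | Upper limit on $\lvert\Delta v_0\rvert$ | Upper limit on $\lvert\Delta v_1\rvert$ |
|---|---|---|
| 1 | $1.62\times10^{-13}+1.64\times10^{-5}B_2$ | $3.33\times10^{-11}+6.60\times10^{-3}B_2$ |
| 2 | $1.91\times10^{-11}+4.04\times10^{-8}B_3$ | $7.85\times10^{-9}+2.45\times10^{-5}B_3$ |
| 3 | $2.26\times10^{-9}+7.98\times10^{-11}B_4$ | $1.39\times10^{-6}+6.46\times10^{-8}B_4$ |

*Table I. Simultaneous 90% confidence limits from GW170817, with no parametrization of the speed. For a polynomial of degree $n$ in conformal time, only the first terms of row $n$ remain.*

As an example, a speed with order one variations on a Hubble time may have $B_4\sim4!$. Every history with $B_4\le24$ obeys

$$|\Delta v_0|<4.2\times10^{-9},\qquad|\Delta v_1|<3.0\times10^{-6}.\tag{16}$$

Eq. (11) needs no bound on higher derivatives. Using $H(z)\ge H_0$, it gives

$$\min_{0\le z\le z_*}\left|\frac{dv_{\rm GW}}{dz}\right|<3.4\times10^{-11}.\tag{17}$$

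This excludes every theory whose speed drifted faster than this throughout the last 140 Myr, whatever its functional form and constant term.

### C. GW speed linear in redshift

For $\Delta v=\Delta v_0+\Delta v_1z$ we have $B_2=|\Delta v_1|\max|H\,dH/dz|/H_0^2$. The last factor is about $0.5$ for the observed expansion history, so $B_2\le|\Delta v_1|$.

The first row of Table I then reads $|\Delta v_1|\le3.33\times10^{-11}+0.0066\,|\Delta v_1|$. Solving for $|\Delta v_1|$ and substituting in the limit on $|\Delta v_0|$, we obtain the joint 90% limits

$$\boxed{\;|\Delta v_0|<1.7\times10^{-13},\qquad|\Delta v_1|<3.4\times10^{-11}.\;}\tag{18}$$

Both intervals are narrower than those of eq. (1) by a factor of about $1.4\times10^{12}$. Eq. (2) gives $m_4^2/(M_P^2f)=-\Delta v+O(\Delta v^2)$, so the same limits apply to this ratio of EFT coefficients and to its redshift derivative.

The origin of the gain is geometric. The delay alone allows the whole line $\Delta v_0\simeq-\Delta v_1z_*/2$. A theory on this line produces coincidences near $r_*$ only in a shell of thickness about $4\epsilon/(|\Delta v_1|z_*)$. For $|\Delta v_1|=1$, which eq. (1) permits, the shell is ten astronomical units thick and 44 Mpc in radius.

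### D. Testing the constancy of the Planck mass

Eq. (18) for the linear model, and eq. (14) with $n=3$ for smooth histories, give

$$\left|\frac{f(z_*)}{f(0)}\,r_{\rm d}^2(z_*)-1\right|<\begin{cases}3.4\times10^{-13}&\text{linear speed},\\[2pt]4.5\times10^{-8}+3.8\times10^{-9}B_4&\text{smooth speed}.\end{cases}\tag{19}$$

CPM theories thus predict $r_{\rm d}(z_*)=1$ to this accuracy. This agrees with the GW distance $40^{+8}_{-14}$ Mpc and the host distance $42.9\pm3.2$ Mpc [1].

For general theories, eq. (19) separates the two EFT functions at low redshift. The coincidence bounds $m_4^2/f$, and the distance ratio measures $f(z_*)/f(0)$.

### E. Dependence on the inputs

The limits (15), (17) and (18) are proportional to $\epsilon\mathcal R/\alpha$, up to corrections of relative order $s$. They become ten times weaker at 99% confidence.

The published rate was inferred assuming general relativity, but little depends on its value. At 90% confidence, the same factor of ten accommodates $\mathcal R=5600\ {\rm Gpc^{-3}yr^{-1}}$, more than twenty times the upper end quoted above. Emission lags of up to $10^3$ s [1] cost two orders of magnitude, as they do for a constant speed. A 10% change of $r_*$ changes these three limits by at most about a third.

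Since each history is tested separately, the tolerance may depend on the history. In the linear model, an unmodelled delay of up to $\tau|\Delta v_1|$ is included by replacing $\epsilon$ with $\epsilon+\tau|\Delta v_1|$. The value $\tau=5\times10^{10}$ s covers perturbations that shift the redshift argument of the speed by $10^{-5}$ along the entire path. It weakens eq. (18) by less than 20%.

## VII. Conclusions and Discussion

One GW-EMW coincidence constrains more than the average GW speed along the path. Together with an upper bound on the merger rate, it limits the present deviation from the speed of light to $1.6\times10^{-6}$ for any past history. The limit improves to a few parts in $10^9$ for histories that vary on the Hubble scale, and to $1.7\times10^{-13}$ for a speed linear in redshift with a free slope.

These are frequentist limits, with coverage defined over the random times and positions of mergers. The likelihood of the measured delay remains flat along the line of cancellation. An analysis that conditions on the source position, or uses a flat prior along that line, will not reproduce them. What we have proved is that any fixed history, however tuned, is wrongly excluded by either test with probability at most $\alpha$.

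The results assume the homogeneous, nondispersive propagation of eq. (2). They apply in the LIGO-Virgo band, which may lie close to the cutoff of the EFT [16]. Eq. (15) is uninformative if $\Delta v$ changes sign during the decade of observations. Without a parametrization, our limits do not constrain the speed at redshifts well above $0.01$.

Eqs. (8) and (9) hold for all coincident events at once. With a suitable distance range and rate bound, they can be applied to more distant bright sirens as these are observed.

## Appendix A: Bounds on the derivatives of the speed

Let $0<s\le1/3$, and let $E\subset[0,1]$ be closed, with $1\in E$ and $\int_E3y^2dy\ge3s$. Suppose that $g(y)=\int_0^y\varphi\,dy'$ satisfies $|g|\le\hat\epsilon$ on $E$. We prove eqs. (10) and (11). The choice of nodes follows the classical proof of the Remez inequality [13], adapted to the volume weight and to the zero of $g$ at the origin.

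**Length of $E$.** Removing $[0,s]$ from $E$ leaves a weight of at least $3s-s^3$. Since $3y^2$ is increasing, a subset of $[0,1]$ of length less than $s$ has weight less than

$$1-(1-s)^3=3s-3s^2+s^3\le3s-s^3 .$$

Hence $E\cap[s,1]$ has length at least $s$.

**Choice of nodes.** For $j=0,\dots,n$ define

$$t_j=\frac s2\left(1-\cos\frac{j\pi}n\right),\qquad w_j=1-t_j .$$

Let $y_j$ be the largest $y\in[s,1]$ for which $E\cap[y,1]$ has length $t_j$. Then $y_0=1\in E$. For $j\ge1$ every right neighbourhood of $y_j$ meets the closed set $E$, so $y_j\in E$.

The length of $E\cap[y,1]$ changes no faster than $y$. Therefore

$$s\le y_j\le w_j,\qquad|y_i-y_j|\ge|w_i-w_j| .\tag{A1}$$

Since $t_j\le s$, we have $t_j\le y_j\le1-t_j$, and so

$$y_j(1-y_j)\ge w_j(1-w_j).\tag{A2}$$

**Interpolation.** Define

$$h(y)=\frac{g(y)}y=\int_0^1\varphi(ty)\,dt .$$

Then $|h(y_j)|\le\hat\epsilon/y_j$, and differentiation under the integral gives

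$$h^{(k)}(0)=\frac{\varphi^{(k)}(0)}{k+1},\qquad\max|h^{(n+1)}|\le\frac{\max|\varphi^{(n+1)}|}{n+2}.\tag{A3}$$

Let $Q$ be the polynomial of degree at most $n$ that equals $h$ at the nodes $y_j$. Denoting the elementary symmetric polynomials by $\sigma_m$, Lagrange's formula gives

$$|Q^{(k)}(0)|\le k!\,\hat\epsilon\sum_{j=0}^n\frac{\sigma_{n-k}(\{y_i\}_{i\ne j})}{y_j\prod_{i\ne j}|y_j-y_i|}.$$

We now replace every $y_i$ by $w_i$. By eq. (A1) the numerators do not decrease. For $j\ge1$ the denominator equals $y_j(1-y_j)\prod_{i\ne0,j}|y_j-y_i|$, which does not increase, by eqs. (A1) and (A2). For $j=0$ the same is true because $y_0=w_0=1$. Using $w_j\ge1-s$, we obtain

$$|Q^{(k)}(0)|\le\frac{\hat\epsilon}{1-s}\;k!\sum_{j=0}^n\frac{\sigma_{n-k}(\{w_i\}_{i\ne j})}{\prod_{i\ne j}|w_j-w_i|}.\tag{A4}$$

The polynomial $C(y)=T_n\big(2(1-y)/s-1\big)$ takes the values $(-1)^{n+j}$ at $w_j$, while $\prod_{i\ne j}(w_j-w_i)$ has sign $(-1)^j$. All the terms in Lagrange's formula for $C^{(k)}(0)$ thus have the same sign. It follows that $k!$ times the sum in eq. (A4) equals $|C^{(k)}(0)|$, that is,

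$$|Q^{(k)}(0)|\le\frac{\hat\epsilon}{1-s}\Big(\frac2s\Big)^kT_n^{(k)}\Big(\frac2s-1\Big).\tag{A5}$$

**Remainder.** The function $h-Q$ has $n+1$ distinct zeros in $[0,1]$. By Rolle's theorem, $(h-Q)^{(k)}$ has at least $n+1-k$ distinct zeros there. Its derivative of order $n+1-k$ is $h^{(n+1)}$, so the interpolation error formula gives

$$|h^{(k)}(0)-Q^{(k)}(0)|\le\frac{\max|h^{(n+1)}|}{(n+1-k)!}.\tag{A6}$$

Eqs. (A3), (A5) and (A6) together prove eq. (10).

Finally, take $n=1$ and assume only that $\varphi$ is continuously differentiable. By Rolle's theorem there is a point $\xi\in[0,1]$ with $h'(\xi)=Q'$. The mean value theorem for integrals gives

$$h'(\xi)=\int_0^1t\,\varphi'(t\xi)\,dt=\tfrac12\varphi'(\xi')$$

for some $\xi'\in[0,1]$. Eq. (A5) with $k=1$ then proves eq. (11).
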